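# Optimal Listing of Bonds and Minimal st-Cuts in Undirected Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A bond is an inclusion-minimal set of edges whose removal disconnects a graph. Tsukiyama, Shirakawa, Ozaki and Ariyoshi [J. ACM, 1980] listed the bonds of a graph with $n$ vertices and $m$ edges in $O(m)$ time each. Raffaele, Rizzi and Uno [Discrete Appl. Math., 2024] reduced this to $\tilde O(n)$, plus the time to write the edges. Both bounds can exceed the size of the output by a factor of order $n$.

We close this gap. We give a deterministic algorithm that lists all bonds in $O(m+L)$ time, where $L$ is their total number of edges. This matches the cost of reading the input and writing the output. We obtain the same optimal bound for the minimal cuts that separate two given vertices $s$ and $t$. These algorithms keep earlier solutions in memory. A variant uses only $O(m\log n)$ space and runs in $O(m+L\log^3 n)$ time.

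The algorithm is built in five steps.

1. Reduce bonds to $st$-cuts, and then to $st$-cuts of 3-connected graphs.
2. Apply binary partition, moving one vertex at a time from the side of $t$ to the side of $s$.
3. Recognize the movable vertices with a *certificate*, a tree whose size is linear in the current cut.
4. Derive each certificate from that of a cut listed earlier. A connectivity property of the possible moves shows that a suitable cut always exists, and tables of pointers locate it.
5. Charge the work on each cut to the edges of that cut and of the cuts one move away.

## 1 Introduction

The bonds of a graph describe the minimal ways in which link failures can split a network, and listing them is a basic step in reliability analysis. They are also the matroid duals of cycles. The cycles of an undirected graph can be listed in time linear in the input and the output [4]. For bonds, as far as we know, such a bound has been available only in special cases such as planar graphs, where it follows from [4] by duality.

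**Our results.** Let $G$ be a connected undirected graph with $N$ bonds of total size $L$. We list the bonds, as edge sets, in $O(m+L)$ time (Theorem 13). This is optimal. The same holds for the minimal $st$-cuts, with $N$ and $L$ referring to those cuts (Theorem 12).

The algorithms are deterministic and use $O(mN)$ space. With hashing, the expected time and space are both $O(m+L)$. In $O(m\log n)$ space we come within a factor $O(\log^3 n)$ of the optimal time (Theorem 14). All these bounds concern total time, not delay. We leave open whether optimal time and polynomial space can be achieved together.

**History of the problem.** The earlier work closest to ours follows three approaches.

*Backtracking with graph searches.* These algorithms grow the side of $s$ and search the remaining graph to decide which moves are allowed. Tsukiyama et al. [16] achieved $O(m)$ time per cut. See also Abel and Bicker [1] and the general framework of Provan and Shier [14]. Forghani-elahabad, Fallah and Xie [8] recently gave an implementation with the same bound that tests all moves in one articulation-point search. We use the same single-vertex moves, and our Lemma 7 is a form of their extension property.

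*Dynamic data structures.* Raffaele, Rizzi and Uno [15] replaced the searches by dynamic graph data structures. They obtained $\tilde O(n)$ delay, apart from the time to write the edges. To our knowledge this is the best previous bound.

*Amortization against the output.* Birmelé, Ferreira, Grossi, Marino, Pisanti, Rizzi and Sacomoto [4] listed cycles and $st$-paths optimally. They decompose the graph into well-connected pieces and guide a binary partition with a compacted certificate. They pay for the certificate along each *spine* of the recursion using a lower bound on the output generated there. We carry this strategy over to bonds. A related lower bound, on the number of $st$-cuts of a biconnected graph, is due to Conte et al. [5].

The certificate updates of [4] do not dualize, since a nonplanar graph has no dual graph. Our replacement draws on three other sources. Compressing a graph while preserving connectivity among selected vertices is familiar from sparsification [6]. Lemma 8 was suggested by the theorem of de Fraysseix, Ossona de Mendez and Rosenstiehl [9] that the bipolar orientations of a 3-connected graph are connected under single edge reversals. Our pointer tables are filled from earlier tables, much as in the Aho–Corasick automaton [2].

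**Hard graphs for the earlier bounds.** Replace every edge of $K_5$ by a path of $k$ edges. The result is nonplanar and has $n,m=\Theta(k)$. It has $\Theta(k^6)$ bonds, each with 2, 4 or 6 edges. We list them in $\Theta(n^6)$ time, whereas the bounds of [16] and [15] are $O(n^7)$ and $\tilde O(n^7)$.

Decomposition alone does not remove the gap. The duals of the triangulations of Moon and Moser [13] are 3-connected, yet each of their bonds has only $O(n^{\log_3 2})$ edges.

## 2 Overview and Main Ideas

### Preliminaries

Let $G=(V,E)$ be connected and loopless. Parallel edges are allowed. We write $U+x$ and $U-x$ for adding and removing one element, and $\delta(S)$ for the set of edges with exactly one end in $S$. A vertex set is *connected* if it induces a connected subgraph. A *block* is a maximal biconnected subgraph, where a single edge counts as biconnected.

The bonds are exactly the sets $\delta(S)$ with $S$ and $V\setminus S$ nonempty and connected. The bonds of $G$ are the bonds of its blocks. If moreover $s\in S$ and $t\notin S$, we call $S$ a *shore* and $\delta(S)$ an *$st$-cut*. The $st$-cuts are the inclusion-minimal edge sets separating $s$ from $t$.

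**Problem 1 (Listing st-Cuts).** Given $G$ and distinct vertices $s,t$, output every $st$-cut.

**Problem 2 (Listing Bonds).** Given $G$, output every bond.

In both problems, $N$ is the number of solutions and $L$ is the sum of their sizes.

We work on a RAM whose words can hold a memory address. Apart from addresses, the deterministic algorithms handle only integers of $O(\log m)$ bits. A *table* is a dictionary with vertices as keys. An uninitialized array of $O(n)$ cells supports creation, insertion and lookup in constant time [3, Exercise 2.12]. A hash table does so in expected amortized constant time, with space linear in the number of keys.

Every biconnected graph with an edge $st$ has an *$st$-numbering*, computable in $O(m)$ time [7]. This is an order $s=v_1,\dots,v_n=t$ in which every vertex other than $s$ and $t$ has an earlier and a later neighbor. Each prefix $S_i=\{v_1,\dots,v_i\}$ with $i<n$ is then a shore. An edge $v_iv_j$ with $i<j$ lies in $\delta(S_i)$, which gives a first lower bound on the output.

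**Lemma 3.** *In a biconnected graph with an edge $st$, every edge belongs to an $st$-cut. In particular $L\ge m$.*

### 2.1 Reduction to st-cuts

Let $f\ge1$ be a nondecreasing function of $n$. The following is the contraction analogue of the reduction from cycles to paths in [4].

**Lemma 4.** *If Problem 1 can be solved in $O(m+fL)$ time, then so can Problem 2. The space is $O(m)$ plus that of one call.*

*Proof.* Keep a list of biconnected graphs, initially the blocks of $G$. In each round, remove a graph $H$ from the list and take an edge $e=st$ of $H$. List the $st$-cuts of $H$, which are its bonds containing $e$. The other bonds of $H$ are exactly the bonds of the contraction $H/e$. So contract $e$, delete the loops, and add the blocks of the result to the list.

Every bond is output once. If a round produces output of size $L'$, it takes $O(|E(H)|+fL')$ time. By Lemma 3 this is $O(fL')$. ∎

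### 2.2 Decomposition into triconnected components

The *2-sum* of two graphs that share only an edge $e$ and its ends is their union with $e$ deleted. We use the following result [12, 10].

> Given a biconnected graph with $m\ge3$ edges, one can compute in $O(m)$ time a tree of graphs, called *skeletons*, of total size $O(m)$. Each skeleton is a cycle of length at least 3, a bundle of at least 3 parallel edges, or a simple 3-connected graph. Adjacent skeletons share one *virtual* edge, which lies in no other skeleton. Taking the 2-sums along all virtual edges gives back the graph. No two cycles are adjacent.

Bonds behave under 2-sums as follows. This is standard, and a proof is in Appendix A.

**Lemma 5.** *Let $G$ be the 2-sum of biconnected graphs $G_1,G_2$, each with at least three edges, along $e$. Let $e_0\ne e$ be an edge of $G_1$. Every bond of $G$ containing $e_0$ arises exactly once in one of two ways, and every set so obtained is a bond:*

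- *as a bond of $G_1$ containing $e_0$ but not $e$;*
- *as $(B_1\cup B_2)-e$, where $B_1$ is a bond of $G_1$ containing $e_0$ and $e$, and $B_2$ is a bond of $G_2$ containing $e$.*

**Lemma 6.** *Suppose Problem 1 can be solved in $O(fL)$ time on simple 3-connected graphs containing the edge $st$. Then it can be solved in $O(m+fL)$ time on all graphs. The space is $O(m)$ plus that of at most one run per skeleton, and each run has at most $N$ solutions.*

*Proof.* Add a new edge $e_0=st$. We must list the bonds containing $e_0$, with $e_0$ removed, so we keep only the block of $e_0$. If this block has two edges, we are done. Otherwise decompose it, and root the tree at the skeleton containing $e_0$.

For a skeleton $\mu$, let $e_\mu$ be the edge shared with its parent, or $e_0$ at the root. Put
$$\mathcal K_\mu=\{B-e_\mu : B\text{ is a bond of }\mu\text{ containing }e_\mu\}.$$
This family is nonempty. For a cycle it consists of singletons, and for a bundle it has one member. For bundles and 3-connected skeletons, every member has at least two edges. In all three cases we can list $\mathcal K_\mu$ in $O(f\sum_{K\in\mathcal K_\mu}|K|)$ time.

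A *derivation* chooses a member of $\mathcal K_\mu$ at the root. It then repeatedly replaces a virtual edge by a member of the family of the corresponding child, until no virtual edge remains. By repeated use of Lemma 5, derivations are in bijection with $st$-cuts.

View the derivation of a cut $B$ as a tree whose leaves are the edges of $B$. Only cycles give nodes with one child, and two such nodes are never adjacent. The tree therefore has at most $4|B|$ nodes, so the chosen sets have total size at most $4|B|$.

Generate the derivations by backtracking, with one stack of pending virtual edges and one of real edges. A step pops a pending edge and lists the family $\mathcal K_\mu$ of its skeleton afresh. For each member $K$, it suspends that listing, pushes the edges of $K$, recurses, and undoes the pushes. At the end it restores the popped edge. When no edge is pending, the real edges are output.

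Each choice of $K$ costs $O(f|K|)$ amortized time and extends to a complete derivation. Charge it to one such derivation. A cut $B$ is charged only for its own choices, so it receives $O(f|B|)$ in total.

A skeleton occurs at most once in a derivation, so it has at most one run in progress. By Lemma 3, every skeleton $\mu$ occurs in some derivation. Different choices at $\mu$ extend to different cuts, so $|\mathcal K_\mu|\le N$. ∎

From now on, except in the theorems and the proof of Lemma 5, **$G$ is simple and 3-connected, and $st\in E$**.

### 2.3 Binary partition scheme

For a shore $S$, write $T=V\setminus S$. The *frontier* $F(S)$ is the set of vertices of $T$ that have a neighbor in $S$. Thus $t\in F(S)$ and $|F(S)|\le|\delta(S)|$. For a set $U\ni t$, let $\operatorname{comp}(U)$ be the vertex set of the component of $t$ in $G[U]$.

A vertex $u\in F(S)-t$ is *free* for $S$ if $T-u$ is connected. Equivalently, $S+u$ is a shore.

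**Lemma 7.** *Let $D\subseteq T-t$ meet $F(S)$, and suppose that $T\setminus D$ is connected. Then $D$ contains a free vertex. In particular, every shore $S'\supsetneq S$ contains a vertex that is free for $S$.*

*Proof.* Choose $y\in D\cap F(S)$ with $\operatorname{comp}(T-y)$ largest. Suppose $y$ is not free, and let $D'$ be another component of $G[T-y]$. Since $T\setminus D\subseteq\operatorname{comp}(T-y)$, we have $D'\subseteq D$.

The set $D'$ contains a frontier vertex $y'$, because otherwise $y$ would be an articulation point of $G$. But $\operatorname{comp}(T-y)+y$ is connected and avoids $y'$, which contradicts the choice of $y$.

For the last claim take $D=S'\setminus S$. It meets $F(S)$ because $S'$ is connected. ∎

For a set $X\subseteq F(S)-t$ of *forbidden* vertices, let $\mathcal S(S,X)$ be the family of shores that contain $S$ and avoid $X$.

*Base case:* If every free vertex is in $X$, then $\mathcal S(S,X)=\{S\}$ by Lemma 7.

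*Recursive rule:* Otherwise, take a free $u\notin X$ and use the disjoint union
$$\mathcal S(S,X)=\mathcal S(S+u,X)\ \sqcup\ \mathcal S(S,X+u).\tag{1}$$
The two parts are the *left* and *right* branches. Both are nonempty.

The difficulty is to find the free vertices without searching $G[T]$. Articulation points are easy to update when a vertex is added to $T$, but a left branch removes a vertex from $T$. We therefore obtain the information for $S+u$ from a larger shore $S+u+w$ that has already been processed. The next lemma shows that this is possible if $u$ is chosen with care.

Call distinct free vertices $u,w$ *compatible* if $T-u-w$ is connected. Equivalently, $w$ is free for $S+u$.

**Lemma 8.** *For every shore, the compatibility graph on its free vertices is connected.*

*Proof.* Suppose not. Among the pairs $u,w$ in different components of the compatibility graph, choose one with $C=\operatorname{comp}(T-u-w)$ largest. These two vertices are incompatible, so $G[T-u-w]$ has a component $D\neq C$.

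Since $T-w$ is connected, every component of $G[T-u-w]$ contains a neighbor of $u$. Likewise, every component contains a neighbor of $w$. Hence $T\setminus D$ is connected. Moreover $D$ meets $F(S)$, because otherwise $\{u,w\}$ would separate $D$ from $t$ in the 3-connected graph $G$.

By Lemma 7, $D$ contains a free vertex $y$. In the compatibility graph, $y$ is in a different component from at least one of $u,w$, say from $u$. The set $C+w$ is connected and avoids $u$ and $y$. Thus $\operatorname{comp}(T-u-y)$ is larger than $C$, a contradiction. ∎

### 2.4 Introducing the certificate

A *certificate* for $S$ is a tree $R$ with fewer than $2|F(S)|$ nodes. Its nodes include $F(S)$, all its leaves belong to $F(S)$, and it satisfies:

> (∗) For all $x\in F(S)$ and $y,z\in F(S)-x$, the vertices $y,z$ are connected in $R-x$ if and only if they are connected in $G[T-x]$.

We also need to locate earlier shores without writing down their vertices. For any $x\in F(S)-t$, free or not, define
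$$S\oplus x=V\setminus\operatorname{comp}(T-x).$$
This is a shore, since $x$ is adjacent to $S$ and to every component of $G[T-x]$. It equals $S+x$ exactly when $x$ is free.

**Lemma 9.** *Let $u$ be free for $S$, and let $x\in F(S)\setminus\{u,t\}$. Then $u\notin S\oplus x$ if and only if $u\in F(S\oplus x)$, and*
$$(S+u)\oplus x=\begin{cases}(S\oplus x)\oplus u&\text{if }u\notin S\oplus x,\\ S\oplus x&\text{otherwise.}\end{cases}$$

*Proof.* The first claim holds because $u$ has a neighbor in $S\subseteq S\oplus x$. The second restates the identity $\operatorname{comp}(T-u-x)=\operatorname{comp}(\operatorname{comp}(T-x)-u)$. ∎

Each shore $S$ receives a *record*. A *complete* record contains:

- the number $|S|$;
- the list $\delta(S)$, with the end in $T$ of each edge marked;
- a certificate for $S$;
- a table $\mathrm{next}_S$ with key set $F(S)-t$, where $\mathrm{next}_S[x]$ points to the record of $S\oplus x$.

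The set $S$ itself is not stored. Section 4 implements two operations.

- $\mathtt{build}(S,v)$ computes $\delta(S)$ and a certificate for $S$ from the complete record of $S+v$. It also finds the free vertices and, for each non-free $x\in F(S)-t$, a free vertex $\ell(x)\in S\oplus x$.
- $\mathtt{choose}(S,X)$ returns a compatible pair $(u,w)$ with $u\notin X$ and $w\in X$.

**Algorithm 1:** `list_cuts(S, X, v)`, with $X$ passed by value

```
 1  build(S, v)
 2  output δ(S)
 3  while some free vertex of S is not in X do
 4      (u, w) := choose(S, X)
 5      create the record of S+u, with size |S|+1
 6      for each x in X do
 7          A := next_S[x]
 8          next_{S+u}[x] := next_A[u] if u is a key of next_A, else A
 9      list_cuts(S+u, X, w)                           (left branch)
10      next_S[u] := record of S+u;  X := X+u          (right branch)
11  for each x in F(S) \ (X+t) do
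12      next_S[x] := next_{S+ℓ(x)}[x]
```

The *main procedure* computes an $st$-numbering, with prefixes $S_i$. It outputs $\delta(S_{n-1})$ and creates the complete record of $S_{n-1}=V-t$. The certificate of this shore is the single node $t$, and its table is empty.

Then, for $i=n-2$ down to $1$, it creates the record of $S_i$ with size $i$, points $\mathrm{next}_{S_i}[v_{i+1}]$ to the record of $S_{i+1}$, and calls $\mathtt{list\_cuts}(S_i,\{v_{i+1}\},v_{i+1})$.

The following lemma is proved in Appendix A.

**Lemma 10.** *The main procedure outputs every $st$-cut exactly once. Each shore other than $V-t$ is the argument of exactly one call. Throughout the loop of a call on $S$, the set $X$ contains a free vertex, and the records of $S\oplus x$ for $x\in X$ are complete.*

### 2.5 Recursion tree and cost amortization

One call of Algorithm 1 traverses a maximal sequence of right branches of the binary partition. Following [4], we call this sequence a *spine*. Let $d(S)$ be the number of left branches leaving the spine of $S$, and let $v_S$ be the third argument of the call. We allow the spine the cost
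$$\operatorname{cost}(S)=c\,\Big(|\delta(S+v_S)|+\big(1+d(S)\big)\,|\delta(S)|\Big)\tag{2}$$
for a sufficiently large constant $c$.

**Lemma 11.** *The sum of $\operatorname{cost}(S)$ over all spines is at most $5cL$.*

Section 3 proves Lemma 11, and Section 4 shows that the algorithm stays within (2). The main procedure spends $O(m)$ further time, which is $O(L)$ by Lemma 3. So the 3-connected case takes $O(L)$ time.

Each record occupies $O(m)$ words with arrays, or $O(|\delta(S)|)$ words with hash tables. Lemmas 6 and 4, with $f=1$, now give the main results.

**Theorem 12.** *The $st$-cuts of a connected undirected graph can be listed deterministically in optimal $O(m+L)$ time and $O(mN)$ space. With hashing, the expected time and space are $O(m+L)$.*

**Theorem 13.** *The bonds of a connected undirected graph can be listed deterministically in optimal $O(m+L)$ time and $O(mN)$ space. With hashing, the expected time and space are $O(m+L)$.*

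Appendix B replaces the records by a dynamic data structure and proves the following.

**Theorem 14.** *Problems 1 and 2 can be solved deterministically in $O(m+L\log^3n)$ time and $O(m\log n)$ space.*

## 3 Amortization strategy

The cuts $\delta(S)$ and $\delta(S+u)$ can have very different sizes when $u$ has high degree. So (2) cannot be charged to a single cut. However, different moves into or out of the same shore account for disjoint parts of its cut.

**Lemma 15.** *Let $P$ be a set of pairs $(S,u)$ with $u$ free for the shore $S$.*

*(a) If the shores $S$ are all distinct, then $\sum_P|\delta(S+u)|\le2L$.*

*(b) If the shores $S+u$ are all distinct, then $\sum_P|\delta(S)|\le2L$.*

*Proof.* Let $a(S,u)$ be the number of edges of $\delta(S+u)$ incident to $u$. Let $b(S,u)$ be the number of edges of $\delta(S)$ incident to $u$. Then
$$|\delta(S+u)|=|\delta(S)|+a(S,u)-b(S,u).$$

Fix a shore $S'$. The pairs with $S+u=S'$ have distinct vertices $u\in S'$, and each edge of $\delta(S')$ has exactly one end in $S'$. Their values $a$ therefore sum to at most $|\delta(S')|$. Summing over $S'$ gives $\sum_Pa\le L$. In the same way, the pairs with a fixed $S$ have distinct vertices $u\notin S$, which gives $\sum_Pb\le L$.

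In case (a), $\sum_P|\delta(S+u)|\le\sum_P|\delta(S)|+\sum_Pa\le2L$. In case (b), $\sum_P|\delta(S)|\le\sum_P|\delta(S+u)|+\sum_Pb\le2L$. ∎

We can now prove Lemma 11. By Lemma 10, a shore has at most one spine, so $\sum_S|\delta(S)|\le L$. Part (a), applied to the pairs $(S,v_S)$, gives $\sum_S|\delta(S+v_S)|\le2L$.

Finally, apply part (b) to the pairs $(S,u)$ of all left branches. Their shores $S+u$ are distinct, so $\sum_S d(S)|\delta(S)|\le2L$. Adding the three bounds proves Lemma 11.

## 4 Certificate implementation and maintenance

Temporary marks on vertices and edges are kept in global arrays and erased after use. We first show how to read a certificate $R$, which we root at $t$.

**Lemma 16.** *A vertex $x\in F(S)-t$ is free if and only if it has no child in $R$. If $x$ is not free, every leaf below $x$ is free and belongs to $S\oplus x$. Hence the free vertices and all values $\ell(x)$ can be found in $O(|F(S)|)$ time.*

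*Proof.* Every component of $G[T-x]$ that avoids $t$ contains a frontier vertex, since $x$ is not an articulation point of $G$. So $x$ is non-free exactly when it separates some frontier vertex from $t$ in $G[T]$.

By (∗), the frontier vertices that $x$ separates from $t$ are its proper descendants in $F(S)$. All leaves are in $F(S)$, which proves the first two claims. One traversal of $R$ finds a leaf below every node. ∎

**Lemma 17.** *Operation $\mathtt{build}(S,v)$ takes $O(|\delta(S+v)|+|\delta(S)|)$ time.*

*Proof.* Let $S'=S+v$ and $T'=T-v$. The record of $S'$ is $\mathrm{next}_S[v]$. Let $R'$ be its certificate.

*The cut.* The edges of $\delta(S')$ incident to $v$ are the edges from $v$ to $T'$. Removing them and inserting all other edges incident to $v$ gives $\delta(S)$, from which we read $F(S)$. Note that $\deg(v)\le|\delta(S')|+|\delta(S)|$ and $F(S)\subseteq F(S')+v$.

*Adding $v$.* Form a graph $H$ from a copy of $R'$ by adding a new node $v$, joined to each neighbor of $v$ in $T'$. There is at least one such neighbor, and all of them lie in $F(S')$.

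We claim that for every $x\in F(S')+v$, the components of $H-x$ and of $G[T-x]$ induce the same partition of $(F(S')+v)-x$. For $x=v$, both graphs are connected. For $x\in F(S')$, property (∗) says that $R'-x$ and $G[T'-x]$ induce the same partition of $F(S')-x$. In both graphs we then attach $v$ to the same vertices of $F(S')-x$, so the partitions still agree.

*Restoring a tree.* Compute the blocks of $H$. Form the tree whose nodes are the vertices and the blocks of $H$, with each block adjacent to its vertices. Deleting a vertex of $H$ separates the same pairs of vertices in this tree as in $H$. The tree therefore satisfies (∗) for $S$.

*Compacting.* Repeatedly delete leaves outside $F(S)$. Then contract all edges with both ends outside $F(S)$. Both operations preserve (∗). In the resulting tree, rooted at $t$, every node outside $F(S)$ has a child in $F(S)$. So there are fewer than $2|F(S)|$ nodes, and the tree is a certificate.

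The graph $H$ has size $O(|\delta(S')|)$, and each step takes linear time. Lemma 16 supplies the free vertices and the values $\ell(x)$. ∎

**Lemma 18.** *All executions of lines 3 and 4 in the spine of $S$ take $O((1+d(S))\,|F(S)|)$ time in total.*

*Proof.* Keep a list $W$ of the free vertices outside $X$. Each of them eventually gives a left branch, so initially $|W|=d(S)$.

Scan $W$ once for every free vertex $w$ that is in $X$ at the start, and once whenever a vertex $w$ joins $X$. The record of $S+w$ is $\mathrm{next}_S[w]$, and it is complete. A vertex $u\in W$ is compatible with $w$ exactly when $\mathrm{next}_{S+w}[u]$ points to a record of size $|S|+2$. This test takes constant time. If it succeeds, store $w$ as the partner of $u$.

Operation $\mathtt{choose}$ scans $W$ for a vertex with a partner and removes it from $W$. Since $X$ contains a free vertex, Lemma 8 guarantees that such a vertex exists whenever $W$ is nonempty. In all there are $O(|F(S)|)$ scans of a list of length at most $d(S)$. ∎

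Each iteration of the loop spends $O(|X|)$ time on lines 5–8 and on copying $X$, and $|X|\le|F(S)|$. Lines 2, 11 and 12 take $O(|\delta(S)|)$ time. In line 12, the record of $S+\ell(x)$ is $\mathrm{next}_S[\ell(x)]$. Together with Lemmas 17 and 18, this gives the last ingredient of Theorems 12 and 13.

**Lemma 19.** *Excluding its nested calls, each call of Algorithm 1 runs within the cost (2).*

## A Omitted Proofs

### A.1 Lemma 5

Let $e=ab$. Consider a partition $(S,T)$ of $V(G)$ that separates the ends of $e_0$, so that both sides meet $V(G_1)$.

Suppose $a$ and $b$ are on the same side, say $S$. If $T$ is connected, it lies inside $V(G_1)$, because it avoids $a$ and $b$. Thus a bond of this type has $V(G_2)\subseteq S$. When $V(G_2)\subseteq S$, the connected graph $G_2-e$ plays the role of the edge $e$. So $G[S]$ is connected if and only if $G_1[S\cap V(G_1)]$ is, and $G[T]=G_1[T]$. This gives exactly the bonds of the first kind.

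Suppose instead that $a\in S$ and $b\in T$. Then $G[S]$ is the union of $G_1[S\cap V(G_1)]$ and $G_2[S\cap V(G_2)]$, which share only $a$. It is connected if and only if both parts are. The same holds for $T$ and $b$. This gives exactly the bonds of the second kind.

In both cases the partition and its restrictions determine each other, so each bond arises once. ∎

### A.2 Lemma 10

Call $\mathtt{list\_cuts}(S,X,v)$ *valid* if three conditions hold when it starts.

- **(V1)** $v\in X\subseteq F(S)-t$, and $v$ is free for $S$.
- **(V2)** Every shore that contains $S$ and meets $X$ has a complete record.
- **(V3)** The record of $S$ holds $|S|$ and the correct entries $\mathrm{next}_S[x]$ for all $x\in X$.

We prove the following by induction on $|V\setminus S|$. A valid call generates only valid calls. The shores of these calls, including the call itself, are the members of $\mathcal S(S,X)$, each occurring once. On return, every shore containing $S$ has a complete record.

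By (V2) and (V3), line 1 has access to the complete record of $S+v$. We show that (V1)–(V3) remain true as $X$ grows.

Assume that they hold at line 3 and that some free vertex is outside $X$. Since $v\in X$ is free, Lemma 8 provides the pair $(u,w)$ of line 4. For $x\in X$, the shore $S\oplus x$ contains $S$ and meets $X$, so its record is complete. By Lemma 9, line 8 therefore stores a pointer to the record of $(S+u)\oplus x$.

This establishes (V3) for the call in line 9. Condition (V1) holds because $X\subseteq F(S+u)-t$ and $w$ is free for $S+u$. Condition (V2) is inherited. By induction, the call handles exactly $\mathcal S(S+u,X)$ and leaves all shores containing $S+u$ with complete records. After line 10, conditions (V1)–(V3) thus hold for $X+u$.

When the loop ends, $X$ contains all free vertices. By Lemma 7, every shore strictly containing $S$ meets $X$. Hence $\mathcal S(S,X)=\{S\}$, and repeated use of (1) shows that each required shore was handled once. By (V2), all shores strictly containing $S$ have complete records.

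Each $x$ in line 11 is non-free, and $\ell(x)\in S\oplus x$. Lemma 9 gives $S\oplus x=(S+\ell(x))\oplus x$, so line 12 completes the record of $S$. This finishes the induction.

Now consider the call for $S_i$ in the main procedure. It satisfies (V1) and (V3) because $S_{i+1}=S_i+v_{i+1}$ is a shore. It satisfies (V2) because the preceding step completed the records of all shores containing $S_{i+1}$.

Finally, a shore $S\ne S_{n-1}$ belongs to $\mathcal S(S_i,\{v_{i+1}\})$ for exactly one $i$, namely the largest $i$ with $S_i\subseteq S$. So every shore receives one record, and its cut is output once. ∎

## B Listing in near-linear space

We prove Theorem 14 using the following result [11, Theorem 1].

> There is a deterministic data structure for a graph under edge insertions and deletions, with amortized update time $O(\log^2n\,(\log\log n)^2)$ and space $O(m+n(\log\log n)^2)$. Given vertices $y,t$ in the same component, it returns in $O(\log n\,(\log\log n)^2)$ time the vertex closest to $y$ whose removal separates $y$ from $t$. If there is no such vertex, it returns $t$.

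We round these bounds to $O(\log^3n)$ time per operation and $O(m\log n)$ space.

Fix a shore $S$, and let $p(y)$ be the answer to this query in $G[T]$. Let $A$ be the set of vertices $x\in T-t$ for which $T-x$ is disconnected. The vertices that separate $y$ from $t$ in $G[T]$ are $p(y),p(p(y)),\dots$, up to but excluding $t$. So $p$ is the parent function of a tree $Q$ on $F(S)\cup A$, rooted at $t$. As in Lemma 16, every vertex of $A$ has a proper descendant in $F(S)$.

**Lemma 20.** *The tree $Q$ has at most $4|F(S)|$ nodes.*

*Proof.* All leaves are in $F(S)$, so fewer than $|F(S)|$ nodes have two or more children. Call a node *plain* if it is outside $F(S)$ and has exactly one child. At most $2|F(S)|$ nodes are not plain. It suffices to show that the child of a plain node is not plain.

Suppose that $x$ and its child $x'$ are both plain, and let $x''$ be the child of $x'$. Let $Y$ be the set of vertices of $T-x-x''$ that are separated from $t$ in $G[T]$ by $x$ but not by $x''$. Then $x'\in Y$ and $t\notin Y$.

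Every frontier vertex below $x$ is $x''$ or lies below $x''$. Hence $Y$ contains no frontier vertex and has no neighbor in $S$. A neighbor of $Y$ in $T-x-x''$ again belongs to $Y$. Thus $\{x,x''\}$ separates $Y$ from $t$ in $G$, which contradicts 3-connectivity. ∎

We can therefore construct $Q$ with $O(|F(S)|)$ queries. From each frontier vertex, follow $p$ until reaching $t$ or a vertex already visited. The free vertices are the nodes other than $t$ that have no children.

Run the binary partition (1) from $S=\{s\}$ and $X=\emptyset$, without records. Maintain $G[T]$ in the dynamic structure, with the vertices of $S$ isolated. Keep $\delta(S)$ in a doubly linked list, $X$ on a global stack, and membership in $S$ and $X$ in arrays.

A call first outputs $\delta(S)$. It then repeats the following until no suitable vertex exists: construct $Q$, take any free $u\notin X$, move $u$ into $S$, recurse, move $u$ back, and push $u$ onto $X$. Before returning, it pops the vertices that it pushed. By Lemma 7 and (1), every $st$-cut is output once.

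A call constructs $Q$ exactly $1+d(S)$ times, each time in $O(|\delta(S)|\log^3n)$ time. Moving $u$ in either direction takes at most $\deg(u)\le|\delta(S)|+|\delta(S+u)|$ updates. By Lemma 15(b), the total time is $O(L\log^3n)$. By Lemma 3, this also covers the initial insertion of the edges.

The tree $Q$ is discarded before each recursive call, so each level of the recursion stores $O(1)$ words. The space is thus $O(m\log n)$. Since the skeletons have total size $O(m)$, Lemmas 6 and 4 with $f=\log^3n$ extend both bounds to all connected graphs and to Problem 2. ∎
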